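\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^{\top}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\Haus}{\mathcal{H}^{D-2}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Sh}{\widehat{\Sigma}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ppart}[1]{\smallskip\noindent\textit{#1}\ }

\title{\textbf{Universality and the Optimal Berry--Esseen Rate for Regge Curvature on Random Hyperplane Arrangements}}
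\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The signed Regge curvature of $H$ independent oriented hyperplanes is shown to have a second-chaos limit in every dimension, for every centrally symmetric law in general position whose normal $w$ has a finite fourth moment. Both the ambient and the intrinsic curvature measures are covered. When the limit kernel has sufficiently high rank, as it does for Gaussian normals, the Kolmogorov distance to the limit is at most a constant times $\EE[\|w\|^4\min(1,\|w\|^4/H)]$. This gives the rate $O(H^{-1})$ under eighth moments, and neither the rate nor the moment exponent can be improved. The only earlier rate for the curvature was $O(H^{-1/3})$, for Gaussian normals in the whole plane. The main tool is a smoothing theorem for perturbed quadratic forms on the discrete cube, which needs no Cram\'er condition.
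\end{abstract}

\section{Introduction}

\subsection{The curvature of a random arrangement}

How quickly does the curvature of a random polyhedral metric approach its limit law, and how much does the answer depend on the distribution of the walls?

Let $\xi_h=(w_h,b_h)\in\RR^D\times\RR$, $1\le h\le H$, be i.i.d.\ generators of hyperplanes $\Pi_h=\{x:\br{w_h,x}+b_h=0\}$, and let $\Pi_h^+$ be the open half-space where $\br{w_h,x}+b_h>0$. The graph of the ReLU layer $x\mapsto((\br{w_h,x}+b_h)_+)_{h\le H}$ induces the piecewise-flat metric
\[
 G(x)=I_D+\sum_{h=1}^H\one\{x\in\Pi_h^+\}\,w_hw_h\tp .
\]
Its curvature, in the sense of Regge~\cite{Regge} and of Cheeger, M\"uller and Schrader~\cite{CMS}, is carried by the \emph{bones} $B_{cc'}=\Pi_c\cap\Pi_{c'}$. At a point of a bone it is measured by the deficit $\varepsilon_{cc'}(x)$, which is $2\pi$ minus the sum of the four dihedral angles. Integrating the deficit against Euclidean bone volume gives the \emph{ambient} curvature, and integrating against the volume induced by $G$ gives the \emph{intrinsic} curvature. Write $S_H$ for either integral, normalised as in Definition~\ref{def:curv}.

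Nelson~\cite{N} introduced this probabilistic model. His main theorem~\cite[Theorem~5.4]{N} concerns the ambient curvature for isotropic Gaussian normals with independent symmetric offsets. It states that $S_H$ is within $O(H^{-1/2})$ in $L^2$ of a degenerate U-statistic $U_H$, and hence converges to a second-chaos variable $U_\infty$. For the total curvature of the plane he also proved universality under fourth moments, without a rate, and the bound $\dK(S_H,U_\infty)=O(H^{-1/3})$ for Gaussian normals \cite[Theorem~6.7 and Corollary~6.8]{N}. For $D\ge3$, non-Gaussian normals and the intrinsic measure were left open, and no Kolmogorov rate was given for the curvature.

\subsection{Parity and two scales of conditioning}

The $L^2$ distance between $S_H$ and $U_H$ is in general of exact order $H^{-1/2}$~\cite[Theorem~5.4]{N}, so this coupling cannot yield the rate $H^{-1}$. We instead freeze the unoriented arrangement and regard $S_H$ as a function of the $H$ orientations. It is then a quadratic form, plus a cubic form of size $H^{-1/2}$, plus smaller terms. Reversing all orientations fixes the quadratic form and negates the cubic one. The cubic form therefore drops out of the characteristic function to first order.

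This settles low frequencies only. The rate $H^{-1}$ requires frequencies up to order $H$, where the cubic form shifts the phase by about $\sqrt H$ and the characteristic function may have arithmetic peaks. We treat these by conditioning twice. When only $H^{3/5}$ orientations are left free, $S_H$ is quadratic up to an error below $H^{-1}$, and this confines the peaks to short intervals. Each peak can then be localised in space, which produces the factor $H^{-1}$. A second set of $H^{1/25}$ free orientations is too small to disturb that localisation, but large enough to make the heights of the peaks summable.

\subsection{Main results}

We prove three results at fixed $D\ge2$, under the assumptions of Definition~\ref{def:standing}. The first two hold for the ambient and the intrinsic curvature alike.

Firstly, the transfer theorem is universal (Theorem~\ref{thm:transfer}). Whenever $\EE\|w\|^4<\infty$,
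\[
 \|S_H-U_H\|_{L^2}^2\le C\Bigl(H^{-1}+\EE\bigl[\|w\|^4\min(1,\|w\|^2/H)^2\bigr]\Bigr)\longrightarrow0 .
\]
The normals need not be Gaussian or isotropic, nor independent of the offsets. The Gaussian rate $H^{-1/2}$ holds as soon as $\EE\|w\|^6<\infty$.

Secondly, if the limit kernel has at least $500$ non-zero eigenvalues, then (Theorem~\ref{thm:BE})
\begin{equation}\label{eq:main}
 \dK(S_H,U_\infty)\le C\,L_H,\qquad L_H:=\EE\bigl[\|w\|^4\min(1,\|w\|^4/H)\bigr].
\end{equation}
Thus the rate is $O(H^{-\delta})$ when $\EE\|w\|^{4+4\delta}<\infty$, for every $0<\delta\le1$. A non-zero kernel has infinite rank whenever the normal has a positive density given the offset (Proposition~\ref{prop:rank}). In particular, $\dK(S_H,U_\infty)=O(H^{-1})$ \emph{throughout the setting of Nelson's main theorem}: in every dimension, on every admissible Borel window, and for every admissible offset law.

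Finally, these bounds are sharp (Theorem~\ref{thm:sharp}). The rate $H^{-1}$ cannot be improved, even for Gaussian normals. For Pareto tails, \eqref{eq:main} is attained up to a power of $\log H$, so no moment of order below eight suffices for the rate $H^{-1}$. Some rank hypothesis is also necessary, although the number $500$ has not been optimised.

\subsection{Relation to the literature}

The model, the formula for the deficit and the use of orientation parity are due to Nelson~\cite{N}; see~\cite{N2} for the deterministic geometry. Section~\ref{sec:transfer} follows his Efron--Stein strategy, with affine-invariant derivative bounds in place of Wishart computations.

For exact quadratic forms and degenerate U-statistics, the rate $O(n^{-1})$ is due to Bentkus and G\"otze~\cite{BG97,BG99} and was sharpened by G\"otze and Zaitsev~\cite{GZ}. Nelson applies the latter work to $U_H$. These theorems do not apply to $S_H$, which is not quadratic. For general symmetric statistics there are expansions under smoothness assumptions~\cite{GNU} and, in the asymptotically normal case, under Cram\'er-type conditions~\cite{BlG}.

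Lemma~\ref{lem:weyl} is a version of G\"otze's symmetrisation bound~\cite{G79} and of the Bentkus--G\"otze multiplicative inequality. Summing peaks according to their height is also their idea. Robust rank conditions on the cube appear in~\cite{KS,KSSS}, and conditioning on most variables to suppress higher-order terms appears in~\cite{Ber}. The ingredient that we believe to be new is the two-scale localisation in Theorem~\ref{thm:cube}. It lets the multiplicative inequality survive a perturbation much larger than the required resolution.

\medskip
Sections~\ref{sec:model} and~\ref{sec:local} contain the model and the local geometry, and Section~\ref{sec:transfer} the transfer theorem. Section~\ref{sec:cube} treats polynomials on the cube and can be read independently. Section~\ref{sec:BE} proves~\eqref{eq:main}. Section~\ref{sec:sharp} deals with rank and sharpness, and Section~\ref{sec:remarks} lists what remains open.

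\section{Model and standing assumptions}\label{sec:model}

Fix $\iota\in\{0,1\}$; the value $0$ will give the ambient curvature and $1$ the intrinsic one. Let $w,w'\in\RR^D$ be linearly independent and let $\Gamma$ be positive definite. Write $M(\Gamma)$ for the Gram matrix of $(w,w')$ in the inner product $\Gamma^{-1}$. Write $V(\Gamma)^2$ for the determinant of the form $\Gamma$ on $\{w,w'\}^\perp$, in a Euclidean orthonormal basis, with $V=1$ when $D=2$. Set
\[
 k(\Gamma)=k(\Gamma;w,w'):=-\tfrac14\,M(\Gamma)_{12}\sqrt{\det M(\Gamma)}\;V(\Gamma)^\iota ,
\]
and $k:=0$ if $w\wedge w'=0$. This function is odd in $w$ and in $w'$, and homogeneous of degree $-2+\iota(D-2)/2$ in $\Gamma$.

\begin{definition}\label{def:curv}
Let $\varphi\colon\RR^D\to\RR$ be Borel with $\beta:=\sup_B\int_B|\varphi|\,d\Haus<\infty$, the supremum being over all $(D-2)$-flats. For $x\in B_{cc'}$, let $G_{cc'}(x)$ be $G(x)$ with the terms $c,c'$ omitted, and form $M,V,k$ from $(w_c,w_{c'})$. The \emph{normalised curvature} is
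\[
 S_H:=\frac H4\Bigl(\frac H2\Bigr)^{-\iota(D-2)/2}\sum_{c<c'}\int_{B_{cc'}}\varphi(x)\,\varepsilon_{cc'}(x)\,V(G_{cc'}(x))^\iota\,d\Haus(x),
\]
where parallel pairs contribute zero. Windows $\Omega$ correspond to $\varphi=\one_\Omega$.
\end{definition}

\begin{definition}\label{def:standing}
The following \emph{standing assumptions} are in force throughout. The generators are i.i.d.\ copies of $\xi=(w,b)$, and:
\begin{itemize}
\item[(A1)] $\xi$ and $-\xi$ have the same law, $w\ne0$ a.s., $\EE\|w\|^4<\infty$, and $\Sigma:=\EE[ww\tp]$ is positive definite;
\item[(A2)] almost surely on $\{w_1\wedge w_2\ne0\}$, the hyperplane $\Pi_3$ does not contain $B_{12}$.
\end{itemize}
\end{definition}

Both hold under the hypotheses of~\cite[Theorem~5.4]{N}. Put $\ell_{cc'}:=\int_{B_{cc'}}\varphi\,d\Haus$ and
\[
 K(\xi_c,\xi_{c'}):=k(\Sigma;w_c,w_{c'})\,\ell_{cc'},\qquad U_H:=\frac1H\sum_{c<c'}K(\xi_c,\xi_{c'}).
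\]
For $\Sigma=\sigma^2I_D$ and $\iota=0$, $K$ is Nelson's kernel $-\frac14\sigma^{-4}\br{w_c,w_{c'}}\|w_c\wedge w_{c'}\|\ell_{cc'}$. In general $K$ is symmetric, square-integrable and odd in each argument. Let $(\lambda_l)$ be the non-zero eigenvalues of its integral operator, with multiplicity, and $(\psi_l)$ orthonormal eigenfunctions. We call their number the \emph{rank} of $K$. By the limit theorem for degenerate U-statistics~\cite[Section~5.5.2]{Ser},
\[
 U_H\xrightarrow{d}U_\infty:=\frac12\sum_l\lambda_l(\gamma_l^2-1),\qquad \gamma_l\ \text{i.i.d.\ standard normal}.
\]

We write $a=\|w\|^2$, $a_h=\|w_h\|^2$ and $\br t=1+|t|$. Unless stated otherwise, constants $c,C>0$ may depend on $D$, $\varphi$ and the law of $\xi$. Bounded values of $H$ are absorbed into the constants. Since $HL_H$ is positive and non-decreasing, $H^{-1}\le CL_H$.

\section{Local bone geometry and derivative bounds}\label{sec:local}

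\begin{lemma}\label{lem:deficit}
Let $\Gamma(x):=\frac2HG_{cc'}(x)$. Then $S_H=H^{-1}\sum_{c<c'}Y_{cc'}$, where $Y_{cc'}=\int_{B_{cc'}}\varphi\,y_{cc'}\,d\Haus$ and
\begin{equation}\label{eq:rep}
 y_{cc'}(x)=\int_0^1\!\!\int_0^1k\Bigl(\Gamma(x)+\tfrac2H\bigl(u\,w_cw_c\tp+u'w_{c'}w_{c'}\tp\bigr)\Bigr)du\,du'=k(\Gamma(x))\,\mathcal J .
\end{equation}
Here $0\le1-\mathcal J\le\min\{1,\frac32\operatorname{tr}M(G_{cc'}(x))\}$.
\end{lemma}

\begin{proof}
Write $M=M(G_{cc'}(x))$ and $N=\operatorname{diag}(u,u')$. By~\cite[Proposition~3.3(i)]{N},
\[
 \varepsilon_{cc'}(x)=-\tfrac14M_{12}\sqrt{\det M}\;\mathcal J,\qquad \mathcal J=\int_0^1\!\!\int_0^1\det(I_2+NM)^{-3/2}\,du\,du'.
\]
Adding $uw_cw_c\tp+u'w_{c'}w_{c'}\tp$ to the metric leaves $V$ unchanged and replaces $M$ by $(M^{-1}+N)^{-1}$. This divides both $M_{12}$ and $\det M$ by $\det(I_2+NM)$. Homogeneity of $k$ now gives~\eqref{eq:rep}. The bound on $\mathcal J$ follows from $1\le\det(I_2+NM)\le(1+M_{11})(1+M_{22})$.
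\end{proof}

\begin{lemma}\label{lem:deriv}
For every $j\ge0$ and all symmetric $E_1,\dots,E_j$,
\[
 \bigl|\mathrm D^jk(\Gamma)[E_1,\dots,E_j]\bigr|\le C_{D,j}\,M(\Gamma)_{11}M(\Gamma)_{22}\,V(\Gamma)^\iota\prod_{i=1}^j\|\Gamma^{-1/2}E_i\Gamma^{-1/2}\|.
\]
In particular, near $\Sigma$ each derivative of $k$ is $O(\|w\|^2\|w'\|^2)$.
\end{lemma}

\begin{proof}
Put $v=\Gamma^{-1/2}w$, $v'=\Gamma^{-1/2}w'$ and $Z=I_D+\Gamma^{-1/2}E\Gamma^{-1/2}$. Let the columns of $O$ and $O_\perp$ be orthonormal bases of $\operatorname{span}(v,v')$ and of its orthogonal complement, which is $\Gamma^{1/2}\{w,w'\}^\perp$. Then
\[
 k(\Gamma+E)=-\tfrac14\|v\wedge v'\|\,V(\Gamma)^\iota\,\br{v,Z^{-1}v'}\det(O\tp Z^{-1}O)^{1/2}\det(O_\perp\tp ZO_\perp)^{\iota/2}.
\]
The derivatives of the last two factors at $Z=I_D$ are bounded uniformly in $O,O_\perp$. Those of $\br{v,Z^{-1}v'}$ are $O(\|v\|\|v'\|)$.
\end{proof}

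\section{Universal second-order transfer theorem}\label{sec:transfer}

\begin{theorem}[Universal transfer]\label{thm:transfer}
There is a constant $C$, depending only on $D$ and the law of $w$, such that for $H\ge4$
\[
 \|S_H-U_H\|_{L^2}^2\le C\beta^2\Bigl(H^{-1}+\EE\bigl[a^2\min(1,a/H)^2\bigr]\Bigr).
\]
Consequently $S_H\xrightarrow{d}U_\infty$.
\end{theorem}

\begin{proof}
\ppart{Reduction to one bone.}
The variable $W_{cc'}=Y_{cc'}-K(\xi_c,\xi_{c'})$ is odd in $\xi_c$ and in $\xi_{c'}$. Its Hoeffding projection $\pi_AW_{cc'}$ therefore vanishes unless $A\supseteq\{c,c'\}$. By Cauchy--Schwarz,
\[
 \Bigl\|\sum_{c<c'}W_{cc'}\Bigr\|_2^2\le\sum_{c<c'}\sum_{A\supseteq\{c,c'\}}\binom{|A|}2\|\pi_AW_{cc'}\|_2^2 .
\]
Let $\nabla_h$ denote the change caused by deleting generator $h$ from the metric, keeping the normalisation $2/H$. If $3\in A$ then $\pi_AW_{12}=\pi_A\nabla_3Y_{12}$, and if $3,4\in A$ then $\pi_AW_{12}=\pi_A\nabla_3\nabla_4Y_{12}$. Since $\binom{r+2}2=1+2r+\binom r2$, we obtain
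\begin{equation}\label{eq:ES}
 \|S_H-U_H\|_2^2\le\|W_{12}\|_2^2+H\|\nabla_3Y_{12}\|_2^2+H^2\|\nabla_3\nabla_4Y_{12}\|_2^2 .
\end{equation}
By Minkowski's inequality it suffices to estimate $y=y_{12}(x)$ in the conditional norm $\|\cdot\|_*$ of $L^2$ given $\xi_1,\xi_2$, for almost every $x\in B_{12}$. By (A2) and Fubini's theorem we may assume $\PP(x\in\Pi_3\mid\xi_1,\xi_2)=0$. Symmetry then makes each $\one\{x\in\Pi_h^+\}$, $h\ge3$, a fair coin independent of $w_hw_h\tp$.

\ppart{The background metric.}
Let $\Gamma_0$ be $\Gamma(x)$ with at most two further generators deleted, and let $\varkappa\ge2/H$ be its least eigenvalue. Discard the normals longer than a large constant and apply Hoeffding's inequality entrywise. This gives $\PP(\varkappa<c)\le Ce^{-cH}$, so all moments of $\varkappa^{-1}$ are bounded. By the Cauchy--Binet formula and Hadamard's inequality,
\[
 V(\Gamma_0)^2\le C\sum_{J\subseteq\{3,\dots,H\},\,|J|\le D}\ \prod_{h\in J}\frac{a_h}H .
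\]
The right side is bounded in $L^2$ because $\EE a^2<\infty$. Hence $\|V(\Gamma_0)^\iota\varkappa^{-p}\|_*\le C_p$ for every $p\ge0$.

\ppart{Differences.}
Let $J=\{3\}$ or $\{3,4\}$, and obtain $\Gamma_0$ by deleting the generators in $J$. Put $r_h=\frac2H\br{w_h,\Gamma_0^{-1}w_h}\le2a_h/(H\varkappa)$ and $\Gamma'=\Gamma_0+\frac2H\sum_{h\in J\cup\{1,2\}}t_hw_hw_h\tp$, with $t_h\in[0,1]$. The rank-one determinant and inverse formulas give
\[
 V(\Gamma')^2\le V(\Gamma_0)^2\prod_{h\in J}(1+t_hr_h),\qquad \tfrac2H\br{w_h,\Gamma'^{-1}w_h}\le\frac{r_h}{1+t_hr_h}\quad(h\in J).
\]
By Lemma~\ref{lem:deriv}, the mixed derivative of $k(\Gamma')$ in $(t_h)_{h\in J}$ is at most $Ca_1a_2\varkappa^{-2}V(\Gamma_0)^\iota\prod_{h\in J}r_h$. Since $\Gamma_0$ is independent of $(\xi_h)_{h\in J}$,
\begin{equation}\label{eq:diffs}
 \|\nabla_3y\|_*\le Ca_1a_2H^{-1},\qquad\|\nabla_3\nabla_4y\|_*\le Ca_1a_2H^{-2}.
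\end{equation}
The same bounds hold with $k(\Gamma(x))$ in place of $y$.

\ppart{The single-bone error.}
By the Efron--Stein inequality~\cite{BLM}, $k(\Gamma(x))$ has conditional variance at most $Ca_1^2a_2^2/H$. Also $\|\Gamma(x)-\Sigma\|\le CH^{-1/2}$ with probability at least $1/2$, and on that event $|k(\Gamma(x))-k(\Sigma)|\le Ca_1a_2H^{-1/2}$. These two facts together give $\|k(\Gamma(x))-k(\Sigma)\|_*\le Ca_1a_2H^{-1/2}$. The bound on $\mathcal J$ in Lemma~\ref{lem:deficit} gives
\[
 \|y-k(\Gamma(x))\|_*\le Ca_1a_2\min\bigl(1,(a_1+a_2)/H\bigr).
\]
Substituting these estimates and~\eqref{eq:diffs} into~\eqref{eq:ES} proves the inequality. Its right side tends to zero by dominated convergence.
\end{proof}

\section{Perturbed quadratic forms on the cube}\label{sec:cube}

In this section $\epsilon$ is uniform on $\{\pm1\}^n$, $\|\cdot\|_\epsilon$ is the $L^2$ norm, and $s:=500$. Constants depend only on the parameters $A$ and $d$ below. For $\Psi=\sum_S\widehat\Psi(S)\epsilon_S$ put $\partial_J\Psi=\sum_{S\supseteq J}\widehat\Psi(S)\epsilon_{S\setminus J}$.

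We use hypercontractivity~\cite[Theorem~9.21]{OD}: if $\deg\Psi\le d$ and $p\ge2$, then $\|\Psi\|_{L^p}\le(p-1)^{d/2}\|\Psi\|_\epsilon$. Thus the norm of a product of such polynomials is at most a constant times the product of their norms. Moreover $\PP(|\Psi|>n^\delta\|\Psi\|_\epsilon)=O(n^{-N})$ for any fixed $\delta,N>0$.

\subsection{Rich index sets and characteristic functions}

Let $q=(q_{ij})$ be real and symmetric. Put $Q_J=\sum_{i<j,\ i,j\in J}q_{ij}\epsilon_i\epsilon_j$ and $Q=Q_{[n]}$.

\begin{definition}
A \emph{minor} is a pair of ordered $s$-tuples with $2s$ distinct indices. It is \emph{$A$-regular} if the corresponding submatrix of $q$ and its inverse both have norm at most $A$. A set $J$ is \emph{$(m,A)$-rich} if $|J|\le m$ and $J$ contains at least $m^{2s}/A$ minors that are $A$-regular.
\end{definition}

An $(m,A)$-rich set $J$ has the following properties.
\begin{itemize}
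\item[(R1)] For $2s\le m'\le m$ it has an $(m',C)$-rich subset. To see this, pad $J$ to size $m$ and average over all subsets of size $m'$.
\item[(R2)] If each index is kept independently with a fixed probability $p>0$, the result is $(m,C_p)$-rich outside an event of probability $C_pe^{-c_pm}$. This is the bounded differences inequality~\cite{BLM}, as each index lies in at most $2sm^{2s-1}$ minors.
\item[(R3)] It stays $(m,2A)$-rich if the entries of $q$ on $J$ change by at most $1/(2sA)$.
\end{itemize}
Set
\[
 \sM_J(\tau):=\sup_{z\in\RR^J}\bigl|\EE e^{i\tau Q_J+i\br{z,\epsilon_J}}\bigr|,\qquad \mathcal E_m(\tau):=\Bigl(|\tau|+\frac1{m|\tau|}\Bigr)^{s/2}\ge m^{-s/4}.
\]

\begin{lemma}\label{lem:weyl}
Let $J$ be $(m,A)$-rich.
\begin{itemize}
\item[\textup{(i)}] $\sM_J(\tau)\le C\mathcal E_m(\tau)$.
\item[\textup{(ii)}] $\sM_J(\tau)\sM_J(\tau')\le C\mathcal E_m(\tau-\tau')$.
\item[\textup{(iii)}] If $m=n$, $\deg\Psi\le d$, $z\in\RR^n$ and $|t|\le\sqrt n$, then $|\EE[\Psi e^{itQ/n+i\br{z,\epsilon}}]|\le C\br t^{-s/2}\|\Psi\|_\epsilon$.
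\end{itemize}
\end{lemma}

\begin{proof}
\ppart{(i)} We may assume that $m$ is large and $\tau>0$. Choose at random $r=\lfloor|J|/2s\rfloor\asymp m$ row tuples and $r$ column tuples, all disjoint. For some choice, at least $r^2/A$ of the pairs are regular. With $p=\lfloor r/4A\rfloor$, we can then select $2p$ column tuples that each have at least $p$ regular row partners.

Let $J_1$ be the union of the row tuples and $J_2$ the union of the selected column tuples. Condition on the remaining signs and apply Cauchy--Schwarz in $\epsilon_{J_2}$. With $\epsilon'$ an independent copy of $\epsilon$, this gives
\[
 \sM_J(\tau)^2\le\EE\prod_{j\in J_2}\Bigl|\cos\Bigl(\tau\sum_{i\in J_1}q_{ij}(\epsilon_i-\epsilon_i')\Bigr)\Bigr|.
\]
By H\"older's inequality, the right side is at most the same expression over a single column tuple $\mathbf j$, with $\cos^{2p}$ in place of $|\cos|$. Now $\cos^{2p}$ is the characteristic function of a sum of $2p$ signs. If $Y\in\ZZ^s$ has independent coordinates with that law, the new expression equals $\EE\prod_{i\in J_1}\cos^2(\tau\sum_{j\in\mathbf j}q_{ij}Y_j)$. Keep $p$ regular partners of $\mathbf j$ and apply H\"older's inequality again. For one regular submatrix $\mathsf A$ we find
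\[
 \sM_J(\tau)^2\le\EE\prod_{l=1}^s\cos^{2p}\bigl(\tau(\mathsf AY)_l\bigr)\le Cm^{-s/2}\sum_{\nu,y\in\ZZ^s}\exp\bigl(-c|y|^2/m-cm\tau^2|y-y_\nu|^2\bigr),
\]
where $y_\nu=\pi\mathsf A^{-1}\nu/\tau$. Here we used $\PP(Y=y)\le Cm^{-s/2}e^{-c|y|^2/m}$ and $|\cos\theta|\le e^{-\theta^2/2}$ for $|\theta|\le\pi/2$. Since $|y_\nu|\ge c|\nu|/\tau$,
\[
 |y|^2/m+m\tau^2|y-y_\nu|^2\ge\tfrac12m\tau^2|y-y_\nu|^2+c\min\bigl(m,(m\tau^2)^{-1}\bigr)|\nu|^2 .
\]
Summing first over $y$ and then over $\nu$ gives the bound $Cm^{-s/2}(1+1/(\tau\sqrt m))^s(1+\tau\sqrt m)^s$, which is at most $C\mathcal E_m(\tau)^2$.

\ppart{(ii)} Write the product of one characteristic function and the conjugate of the other as an expectation over independent $\epsilon,\epsilon'$. The set $J'=\{i\in J:\epsilon_i=\epsilon_i'\}$ is a uniform random subset of $J$, independent of $\epsilon$. Given $J'$ and the signs outside it, the phase is $(\tau-\tau')Q_{J'}$ plus an affine function. The product is therefore at most $\EE\,\sM_{J'}(\tau-\tau')$, and (R2) and (i) apply.

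\ppart{(iii)} By (R2), $J$ splits into $d+1$ sets $J_l$ that are $(n,C)$-rich. Every monomial of $\Psi$ misses one of them. Hence $\Psi=\sum_l\Psi_l$, where $\Psi_l$ does not involve $\epsilon_{J_l}$ and $\|\Psi_l\|_\epsilon\le\|\Psi\|_\epsilon$. Integrating over $\epsilon_{J_l}$ first bounds the $l$-th term by $\|\Psi\|_\epsilon\sM_{J_l}(t/n)$. Finally, $\mathcal E_n(t/n)\le(2/|t|)^{s/2}$.
\end{proof}

\subsection{The smoothing theorem}

Fix a smooth even function $\chi\colon\RR\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Put
\begin{equation}\label{eq:Theta}
 \Theta(u):=\frac12+\frac1{2\pi}\int\chi(\tau)\frac{\sin\tau u}\tau\,d\tau .
\end{equation}
Its derivative is a Schwartz function of integral $1$, so $|\Theta(u)-\one\{u\ge0\}|\le C\br u^{-2}$.

\begin{theorem}[Smoothing]\label{thm:cube}
Let $F=Q+R$ with $\deg R\le d$. Suppose that $I_*\subseteq[n]$ is $(n,A)$-rich and that
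\begin{equation}\label{eq:hyp}
 \|\partial_{\{i\}}Q\|_\epsilon\le An^{1/2}\quad(i\in I_*),\qquad\|\partial_JR\|_\epsilon\le An^{(1-|J|)/2}\quad(J\subseteq I_*,\ 0\le|J|\le3).
\end{equation}
Then, with $T=n^{1/10}$,
\[
 \sup_x\bigl|\PP(F/n\le x)-\EE\,\Theta\bigl(T(x-F/n)\bigr)\bigr|\le C/n .
\]
\end{theorem}

\begin{proof}
Assume that $n$ is large, and put
\[
 \zeta=\tfrac1{50},\qquad m=\lceil n^{3/5}\rceil,\qquad m_1=\lceil n^{2\zeta}\rceil,\qquad\varrho=n^\zeta/m .
\]
By (R1), choose $I_1\subseteq I\subseteq I_*$ with $I$ being $(m,C)$-rich and $I_1$ being $(m_1,C)$-rich. We write $\EE_I$ and $\PP_I$ for averaging over $\epsilon_I$ alone.

\ppart{Step 1: a conditionally quadratic approximation.}
Obtain $\Ft$ from $F$ by deleting all monomials with three or more indices in $I$. By~\eqref{eq:hyp},
\begin{equation}\label{eq:FF}
 \|F-\Ft\|_\epsilon\le Am^{3/2}/n\le Cn^{-1/10},\qquad\text{so}\qquad\PP(|F-\Ft|>1)\le Cn^{-3}.
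\end{equation}
Given $\epsilon_{I^c}$, the polynomial $\Ft$ is quadratic in $\epsilon_I$, with coefficients $\tilde q_{ij}=q_{ij}+\EE_I\partial_{\{i,j\}}R$. Let $\mathcal O$ be the event that $\max_{i\ne j\in I}|\tilde q_{ij}-q_{ij}|\le n^{-1/4}$. It depends only on $\epsilon_{I^c}$, and $\PP(\mathcal O^c)\le Cn^{-3}$ by~\eqref{eq:hyp}. On $\mathcal O$ both $I$ and $I_1$ are rich for $\tilde q$, by (R3). From now on $\sM_I$ and $\sM_{I_1}$ refer to $\tilde q$.

\ppart{Step 2: low and intermediate frequencies.}
We claim that $\Phi(\tau):=\EE e^{i\tau\Ft}$ satisfies
\begin{equation}\label{eq:low}
 |\Phi(\tau)|\le C\br{n\tau}^{-s/2}+Cn^{-3}\qquad(|\tau|\le n^{-\zeta}).
\end{equation}
If $|\tau|\le n^{-11/20}$, then $\|\tau(\Ft-Q)\|_\epsilon\le An^{-1/20}$. Expand $e^{i\tau(\Ft-Q)}$ with a remainder of order $60$, which contributes $O(n^{-3})$. Lemma~\ref{lem:weyl}(iii) bounds each of the other terms. If $n^{-11/20}\le|\tau|\le n^{-\zeta}$, then on $\mathcal O$ Lemma~\ref{lem:weyl}(i) gives $\sM_I(\tau)\le Cn^{-\zeta s/2}=Cn^{-5}$. This proves~\eqref{eq:low}.

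Esseen's inequality~\cite[Lemma~1.16]{Pet} bounds the probability of any interval of length $1/\varrho$ by $C\varrho^{-1}\int_{|\tau|\le\varrho}|\Phi|\le C/(\varrho n)$. Hence
\begin{equation}\label{eq:coarse}
 \sup_x\ \varrho\,\EE\br{\varrho(\Ft-x)}^{-2}\le C/n .
\end{equation}

\ppart{Step 3: high frequencies.}
Let $g$ be smooth and supported in $\{\frac12n^{-\zeta}\le|\tau|\le1\}$, with $|g^{(l)}(\tau)|\le C|\tau|^{-1-l}$ for $0\le l\le2$. We claim that
\begin{equation}\label{eq:high}
 \sup_x\Bigl|\int g(\tau)e^{-i\tau x}\Phi(\tau)\,d\tau\Bigr|\le C/n .
\end{equation}
Since $\int|g|\le C\log n$, the event $\mathcal O^c$ is negligible. Fix $\epsilon_{I^c}$ in $\mathcal O$. Using translates of one smooth bump, write $g=\sum_jg_j$ with $g_j$ supported within distance $\varrho$ of $\tau_j=j\varrho$. Only indices with $\frac14n^{-\zeta}\le|\tau_j|\le2$ occur. Call $j$ \emph{active} if $\sM_I\ge n^{-2}$ somewhere on the support of $g_j$. The inactive indices contribute $O(n^{-2}\log n)$ in total.

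\emph{The active indices are sparse.} If $\varrho\le|\tau-\tau'|\le n^{-\zeta}$, then $\sM_I(\tau)\sM_I(\tau')\le Cn^{-5}<n^{-4}$ by Lemma~\ref{lem:weyl}(ii). So an interval of length $\frac12n^{-\zeta}$ contains at most three active points $\tau_j$. The active points therefore split into $O(1)$ families, each $n^{-\zeta}$-separated, and
\begin{equation}\label{eq:sum1}
 \sum_{j\text{ active}}|\tau_j|^{-1}\le Cn^{2\zeta}.
\end{equation}

\emph{Their heights are summable.} For $|\tau|\ge\frac14n^{-\zeta}$ we have $\mathcal E_{m_1}(\tau)\le C|\tau|^{s/2}$. Consider the points of one family with $\sM_{I_1}(\tau_j)\in(h/2,h]$. By Lemma~\ref{lem:weyl}(i) they satisfy $|\tau_j|\ge ch^{2/s}$, and by Lemma~\ref{lem:weyl}(ii) they are $ch^{4/s}$-separated. Summing over $h=1,\frac12,\frac14,\dots$ gives
\begin{equation}\label{eq:sum2}
 \sum_{j\text{ active}}|\tau_j|^{-1}\sM_{I_1}(\tau_j)\le C\sum_hh^{1-6/s}\le C .
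\end{equation}

\emph{Each contribution is localised in space.} Write $\int g_j(\tau)e^{i\tau u}\,d\tau=e^{i\tau_ju}\kappa_j(u)$. Two integrations by parts give
\[
 |\kappa_j(u)|+\varrho^{-1}|\kappa_j'(u)|\le C|\tau_j|^{-1}\varrho\,\br{\varrho u}^{-2}.
\]
Let $\Ft_0=\EE_{I_1}\Ft$. By~\eqref{eq:hyp}, $\varrho\|\Ft-\Ft_0\|_\epsilon\le C\varrho\sqrt{m_1n}\le Cn^{-3\zeta}$. So the event $\mathcal B=\{\varrho|\Ft-\Ft_0|>n^{-2\zeta}\}$ has probability $O(n^{-3})$. Off $\mathcal B$, replacing $\kappa_j(\Ft-x)$ by $\kappa_j(\Ft_0-x)$ costs at most $Cn^{-2\zeta}|\tau_j|^{-1}\varrho\br{\varrho(\Ft_0-x)}^{-2}$. The new factor does not depend on $\epsilon_{I_1}$, so we may integrate $e^{i\tau_j\Ft}$ over these signs first. This yields
\[
 \bigl|\EE_I\bigl[e^{i\tau_j\Ft}\kappa_j(\Ft-x)\bigr]\bigr|\le\frac{C\varrho}{|\tau_j|}\Bigl[\bigl(\sM_{I_1}(\tau_j)+n^{-2\zeta}\bigr)\EE_I\br{\varrho(\Ft_0-x)}^{-2}+\PP_I(\mathcal B)\Bigr].
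\]
By~\eqref{eq:sum1} and~\eqref{eq:sum2}, the sum over active $j$ is at most
\[
 C\varrho\,\EE_I\br{\varrho(\Ft_0-x)}^{-2}+Cn^{2\zeta}\,\PP_I(\mathcal B).
\]
The active set depends on $\epsilon_{I^c}$, but the constants in this bound do not, so we can average over $\epsilon_{I^c}$. Off $\mathcal B$, the weights $\br{\varrho(\Ft_0-x)}$ and $\br{\varrho(\Ft-x)}$ are comparable. Thus~\eqref{eq:coarse} proves~\eqref{eq:high}.

\ppart{Step 4: conclusion.}
Take a Schwartz function $\omega\ge\one_{[-1,1]}$ whose Fourier transform is supported in $[-1,1]$. Split that transform using $\chi(n^\zeta\tau)$, and apply~\eqref{eq:low} and~\eqref{eq:high}. This gives $\EE\,\omega(\Ft-x)\le C/n$ uniformly in $x$, and hence $\EE\br{\Ft-x}^{-2}\le C/n$. Together with~\eqref{eq:FF}, it follows that
\[
 |\PP(F\le x)-\EE\,\Theta(x-\Ft)|\le C/n .
\]
By~\eqref{eq:Theta}, the difference $\EE\,\Theta(x-\Ft)-\EE\,\Theta(T(x-\Ft)/n)$ is a Fourier integral with multiplier
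\[
 \frac{\chi(\tau)-\chi(n^\zeta\tau)}\tau+\frac{\chi(n^\zeta\tau)-\chi(n\tau/T)}\tau .
\]
The first term contributes $O(1/n)$ by~\eqref{eq:high}. The second contributes $O(T^{-s/2}+n^{-3}\log n)$ by~\eqref{eq:low}. Finally, replacing $\Ft$ by $F$ in $\Theta(T(x-\Ft)/n)$ costs at most $CT\|F-\Ft\|_\epsilon/n\le C/n$.
\end{proof}

\section{The Kolmogorov rate}\label{sec:BE}

\begin{theorem}[Berry--Esseen bound for the curvature]\label{thm:BE}
If $K$ has rank at least $500$, then for all $H\ge2$
\[
 \dK(S_H,U_\infty):=\sup_x|\PP(S_H\le x)-\PP(U_\infty\le x)|\le C\,L_H .
\]
In particular, $\dK(S_H,U_\infty)=O(H^{-1})$ when $\EE\|w\|^8<\infty$.
\end{theorem}

The proof occupies Sections~\ref{ss:exp}--\ref{ss:end}. We keep $s=500$, and take $n=H$ and $T=H^{1/10}$.

\subsection{Truncation and polynomial expansion}\label{ss:exp}

Replace $\xi_h$ by $\epsilon_h\xi_h$, where the $\epsilon_h$ are independent uniform signs. This does not change the law of $S_H$. We write $\EE_\epsilon$ and $\|\cdot\|_\epsilon$ for averages over the signs alone.

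Next, whenever $a_h>\sqrt H$, set $w_h=0$ in~\eqref{eq:rep} and in $K$. This alters $S_H$ with probability at most $H\,\PP(a>\sqrt H)\le L_H$. From now on $w_h$ and $a_h$ denote the truncated variables, and
\[
 U:=\frac1H\sum_{c<c'}\epsilon_c\epsilon_{c'}K(\xi_c,\xi_{c'}).
\]
We have $\EE a_h^4\le HL_H$ and $\|\EE w_hw_h\tp-\Sigma\|\le H^{-1/2}L_H$. Put
\[
 \bar a=\frac1H\sum_ha_h^2,\qquad\Sh=\frac2HI_D+\frac1H\sum_hw_hw_h\tp,\qquad\Delta=\|\Sh-\Sigma\|+H^{-1/2}.
\]
Since $a_h\le\sqrt H$, Bernstein's inequality shows that every moment of $\bar a$ and of $\sqrt H\Delta$ is bounded.

For independent random sequences $y,y'$ with covariance at most the identity, the series $[y,y']:=\sum_l\lambda_ly_ly_l'$ converges in $L^2$. If $y_1,\dots,y_s,y_1',\dots,y_s'$ are independent and each has orthonormal coordinates, the Cauchy--Binet formula gives
\begin{equation}\label{eq:det}
 \EE\bigl[\det([y_i,y_j'])_{i,j\le s}^{\,2}\bigr]=(s!)^2\sum_{l_1<\dots<l_s}\lambda_{l_1}^2\cdots\lambda_{l_s}^2 .
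\end{equation}
Apply this to the sequences $(\psi_l(\xi))_l$ of the untruncated generators. It shows that an $s\times s$ minor of $K$ is non-singular with positive probability. So we can fix $A\ge1+\EE a^2$ such that, with probability at least $4/A$, this minor is $A$-regular and all its generators have $a\le A$. By the bounded differences inequality, $I_*:=\{h:a_h\le A\}$ is $(H,A)$-rich for $(K(\xi_i,\xi_j))$ outside an event of probability $Ce^{-cH}$. After enlarging $A$, the same argument applies to any fixed set of at least $H/3$ indices. It also applies to the matrix $([y_i,y_j])$ formed from independent standard Gaussian sequences.

Let $\cG$ be the event that $I_*$ is $(H,A)$-rich, $\bar a\le A$ and $\Delta\le H^{-1/4}$. It does not involve $\epsilon$. Chebyshev's inequality gives $\PP(\bar a>A)\le\EE a_1^4/H$, so
\begin{equation}\label{eq:G}
 \PP(\cG^c)\le CL_H .
\end{equation}

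\begin{lemma}\label{lem:expansion}
On $\cG$ there is a polynomial $F=F_0+\dots+F_7$ in $\epsilon$, with $\deg F_j\le j+2$, such that
\[
 \EE_\epsilon|S_H-F/H|\le CH^{-3},\qquad\|\partial_JF_j\|_\epsilon\le CH^{1-(j+|J|)/2}\quad(J\subseteq I_*).
\]
Here $F_0=\sum_{c<c'}\epsilon_c\epsilon_{c'}k(\Sh;w_c,w_{c'})\ell_{cc'}$, and $F_1$ is a homogeneous cubic form.
\end{lemma}

\begin{proof}
Fix a bone $B_{cc'}$ and a point $x$ on it lying on no other hyperplane. For $h\ne c,c'$ put $\eta_h=\epsilon_h\operatorname{sgn}(\br{w_h,x}+b_h)$. Let $\eta_c,\eta_{c'}$ be auxiliary independent variables, uniform on $[-1,1]$, and write $\EE'$ for the average over them. With $\Xi=H^{-1}\sum_h\eta_hw_hw_h\tp$, formula~\eqref{eq:rep} becomes
\begin{equation}\label{eq:rep2}
 HS_H=\sum_{c<c'}\epsilon_c\epsilon_{c'}\int_{B_{cc'}}\varphi(x)\,\EE'k(\Sh+\Xi;w_c,w_{c'})\,d\Haus(x).
\end{equation}
Define $F_j$ by replacing $k(\Sh+\Xi)$ with its Taylor term $\mathrm D^jk(\Sh)[\Xi,\dots,\Xi]/j!$.

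Put $z_h=a_h/H$, so that $\sum_hz_h^2\le A/H$. By Hoeffding's inequality, $\|\Xi\|$ exceeds $u$ with conditional probability at most $Ce^{-cHu^2}$. When $\|\Xi\|$ is below a small constant, the Taylor remainder is at most $Ca_ca_{c'}\|\Xi\|^8$ by Lemma~\ref{lem:deriv}. It is always at most $CH^2a_ca_{c'}$, because $\frac2HI_D\preceq\Sh+\Xi\preceq2\Sh$. Its mean is therefore $O(a_ca_{c'}H^{-4})$. Since $\sum_{c<c'}a_ca_{c'}\le AH^2$, the first bound follows.

Now expand $F_j$ over the indices $h_1,\dots,h_j$ in its $j$ copies of $\Xi$. Each term has coefficient at most $CH^2z_cz_{c'}z_{h_1}\cdots z_{h_j}$. It vanishes if $c$ or $c'$ occurs an odd number of times among the $h_i$. Otherwise its monomial is $\epsilon_S$, where $S$ is the disjoint union of $\{c,c'\}$ and the set of indices of odd multiplicity. The remaining $j+2-|S|$ factors occur in equal pairs, and summing over each pair gives at most $A/H$. Thus $\widehat F_j(S)=0$ unless $2\le|S|\le j+2$ and $|S|\equiv j\pmod2$, and
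\[
 |\widehat F_j(S)|\le CH^{2-(j+2-|S|)/2}\prod_{h\in S}z_h .
\]
Summing the squares over $S\supseteq J$ gives $\|\partial_JF_j\|_\epsilon^2\le CH^{2-j+|J|}\prod_{h\in J}z_h^2$. On $I_*$ we have $z_h\le A/H$, which completes the proof.
\end{proof}

\subsection{Low frequencies}

We first average Lemma~\ref{lem:weyl}(iii). Let $q$, $z$ and the coefficients of a polynomial $\Psi$ of bounded degree be random but independent of $\epsilon$. Suppose that $q$ has an $(H,C)$-rich set outside an event of probability $Ce^{-cH}$. Applying Cauchy--Schwarz on that event, we get for $|t|\le T$
\begin{equation}\label{eq:ann}
 \bigl|\EE\bigl[\Psi e^{itQ/H+i\br{z,\epsilon}}\bigr]\bigr|\le C\br t^{-s/2}\bigl(\EE\|\Psi\|_\epsilon+H^{-1}\|\Psi\|_{L^2}\bigr)\le C\br t^{-s/2}\|\Psi\|_{L^2}.
\end{equation}
We shall also use that each of
\[
 \frac{\sin u}u,\qquad\frac{1-\cos u}{u^2},\qquad\frac{\cos u-1+u^2/2}{u^4}
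\]
is an integral of $e^{ivu}$ against a finite measure on $\{|v|\le1\}$. When $u$ is linear in $\epsilon$, such a factor can be absorbed into $z$.

\begin{lemma}\label{lem:lowfreq}
For $|t|\le T$, $\ |\EE[\one_\cG(e^{itF/H}-e^{itU})]|\le C|t|\br t^{-3}L_H$.
\end{lemma}

\begin{proof}
Put $N_h=w_hw_h\tp-\EE w_hw_h\tp$ and
\[
 U'[E]=\frac1H\sum_{c<c'}\epsilon_c\epsilon_{c'}\,\mathrm Dk(\Sigma;w_c,w_{c'})[E]\,\ell_{cc'},\qquad\Lambda=\frac1H\sum_hU'[N_h].
\]
On $\cG$, expand $F_0$ in $\Sh-\Sigma=H^{-1}\sum_hN_h+O(L_H)$. Lemmas~\ref{lem:deriv} and~\ref{lem:expansion} give
\[
 \|F/H-U\|_\epsilon\le C\Delta,\qquad\|F/H-U-\Lambda-F_1/H\|_\epsilon\le C(\Delta^2+L_H).
\]
Expand $e^{it(F/H-U)}$ with a fifth-order remainder. The remainder has mean at most $C|t|^5\Delta^5\le C|t|\br t^{-3}\Delta^2$, because $\Delta^3\le H^{-3/4}\le T^{-7}$. Since $F_1$ is odd and $U$ is even under $\epsilon\mapsto-\epsilon$, we have $\EE_\epsilon[F_1e^{itU}]=0$. Lemma~\ref{lem:weyl}(iii) handles the other terms and yields
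\[
 \bigl|\EE_\epsilon\bigl[e^{itF/H}-e^{itU}-it\Lambda e^{itU}\bigr]\bigr|\le C|t|\br t^{-3}(\Delta^2+L_H).
\]
As $\EE\Delta^2\le C/H$, it remains to show that $|\EE[\one_\cG\Lambda e^{itU}]|\le C\br t^{-3}L_H$.

We have $\|\Lambda\|_{L^2}\le CH^{-1/2}$, so $\EE[\one_{\cG^c}\|\Lambda\|_\epsilon]\le C(L_H/H)^{1/2}\le CL_H$ by~\eqref{eq:G}. By~\eqref{eq:ann} we may therefore remove $\one_\cG$. Exchangeability gives $\EE[\Lambda e^{itU}]=\EE[U'[N_1]e^{itU}]$.

Write $U=U_0+\epsilon_1X$ and $U'[N_1]=U_0'+\epsilon_1X'$, where $U_0,U_0',X,X'$ do not involve $\epsilon_1$. The variable $U_0'$ depends on $\xi_1$ only linearly, through the centred matrix $N_1$, so $\EE[U_0'e^{itU_0}]=0$. Averaging over $\epsilon_1$ then gives
\[
 \EE[\Lambda e^{itU}]=\EE\bigl[e^{itU_0}\bigl(U_0'(\cos tX-1)+iX'\sin tX\bigr)\bigr].
\]
Given $\xi_1$, the $L^p$ norms of $X$, $X'$ and $U_0'$ are at most $C_p$ times $a_1H^{-1/2}$, $(1+a_1)a_1H^{-1/2}$ and $1+a_1$ respectively. This follows from hypercontractivity and the moment bounds for $\bar a$. Apply~\eqref{eq:ann} conditionally on $\xi_1$, with $\Psi=U_0'X^2$ and with $\Psi=X'X$. The result is at most $C\br t^{2-s/2}\,\EE[(1+a_1)a_1^2]/H\le C\br t^{-3}L_H$.
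\end{proof}

Let $\Phi_\infty(t)=\prod_l(1-i\lambda_lt)^{-1/2}e^{-i\lambda_lt/2}$ be the characteristic function of $U_\infty$. It satisfies $|\Phi_\infty(t)|\le C\br t^{-s/2}$ and $|\Phi_\infty'(t)|\le C|t\,\Phi_\infty(t)|$.

\begin{lemma}\label{lem:lindeberg}
For $|t|\le T$, $\ |\EE e^{itU}-\Phi_\infty(t)|\le C|t|\br t^{-3}L_H$.
\end{lemma}

\begin{proof}
We use Lindeberg's replacement method. A star marks the untruncated variables. Let $Z_h^*=(\psi_l(\xi_h^*))_l$ and $Z_h=Z_h^*\one\{a_h^*\le\sqrt H\}$, so that $U=H^{-1}\sum_{c<c'}\epsilon_c\epsilon_{c'}[Z_c,Z_{c'}]$. Replace the $Z_h$ one at a time by independent standard Gaussian sequences $\mathbf g_h$.

At step $h$, call the other sequences $y_j$, and let $U_0$ be the part of the sum not involving $h$. At least $H/3$ of the $y_j$ are of one type, so~\eqref{eq:ann} applies to $U_0$. With $X(y)=H^{-1}\sum_{j\ne h}\epsilon_j[y,y_j]$, the change in the characteristic function at this step is
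\[
 \EE\bigl[e^{itU_0}\bigl(\cos tX(Z_h)-\cos tX(\mathbf g_h)\bigr)\bigr].
\]
Given $(y_j,\epsilon_j)_{j\ne h}$, the variables $X(Z_h^*)$ and $X(\mathbf g_h)$ have the same second moment. Hence the quadratic Taylor terms of the two cosines cancel, apart from $\frac12t^2\EE[e^{itU_0}X(Z_h^*)^2\one\{a_h^*>\sqrt H\}]$.

Condition on $\xi_h^*$. Then $|[Z_h^*,Z_j]|\le Ca_h^*a_j$, while $[Z_h^*,\mathbf g_j]$ is a centred Gaussian of variance at most $C(a_h^*)^2$. So the conditional $L^p$ norm of $X(Z_h^*)$ is at most $C_pa_h^*H^{-1/2}$. Given the other sequences and signs, $X(\mathbf g_h)$ is Gaussian with variance equal to the conditional second moment of $X(Z_h^*)$. Minkowski's inequality therefore gives $\|X(\mathbf g_h)\|_{L^p}\le C_pH^{-1/2}$.

Apply~\eqref{eq:ann} with $\Psi=X^2$ to the surviving quadratic term and with $\Psi=X^4$ to the two remainders, conditioning on $\xi_h^*$ where it appears. The change at step $h$ is at most
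\[
 C\br t^{-s/2}\Bigl(\frac{t^2}H\,\EE\bigl[(a_h^*)^2\one\{a_h^*>\sqrt H\}\bigr]+\frac{t^4}{H^2}(1+\EE a_h^4)\Bigr)\le C|t|\br t^{-3}\frac{L_H}H .
\]

After $H$ steps the signs can be dropped. For i.i.d.\ standard normals, $\frac1H\sum_{c<c'}\gamma_c\gamma_{c'}$ has the law of $\frac12\bigl((1-\frac1H)\chi_1^2-\frac1H\chi_{H-1}^2\bigr)$, with independent chi-square variables. The final characteristic function is thus $\Phi_\infty((1-\frac1H)t)\,\Phi_\infty(-t/H)^{H-1}$. It differs from $\Phi_\infty(t)$ by at most $Ct^2\br t^{-s/2}/H$.
\end{proof}

\subsection{Completion of the proof}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
On $\cG$, the coefficients of $F_0$ on $I_*$ differ from those of $HU$ by $O(H^{-1/4})$. By (R3) and Lemma~\ref{lem:expansion}, Theorem~\ref{thm:cube} applies with $Q=F_0$ and $R=F-F_0$. Uniformly in $x$ we therefore have
\begin{align*}
 \PP(\cG,\ F/H\le x)&=\EE\bigl[\one_\cG\Theta(T(x-F/H))\bigr]+O(H^{-1})\\
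 &=\EE\,\Theta(T(x-U))+O(L_H)\\
 &=\EE\,\Theta(T(x-U_\infty))+O(L_H)=\PP(U_\infty\le x)+O(L_H).
\end{align*}
The second equality uses~\eqref{eq:Theta}, Lemma~\ref{lem:lowfreq} and~\eqref{eq:G}. The third uses Lemma~\ref{lem:lindeberg}, and the last uses Fourier inversion and the decay of $\Phi_\infty$. By Lemma~\ref{lem:expansion}, $\PP(\cG,\ |S_H-F/H|>1/H)\le CH^{-2}$. Since $U_\infty$ has a bounded density, this and~\eqref{eq:G} give the theorem for the truncated variables. Removing the truncation costs at most $L_H$.
\end{proof}

\section{Rank of the kernel and sharpness}\label{sec:sharp}

\subsection{The rank is usually infinite}

\begin{proposition}\label{prop:rank}
Suppose that, conditionally on $b$, the normal $w$ has an almost everywhere positive Lebesgue density. Then $K$ either vanishes almost surely or has infinite rank.
\end{proposition}

\begin{proof}
Suppose that $K\ne0$, and let $s\ge1$ now be arbitrary. By~\eqref{eq:det} it suffices to show that $\det(K(\xi_i,\xi_j'))_{i,j\le s}\ne0$ with positive probability.

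Regard $\ell$ as a function of the bone. For fixed $(b,b')\ne(0,0)$, the map from linearly independent $(w,w')$ to their bone is a submersion into the affine Grassmannian. Indeed, the bone corresponds to $\operatorname{span}(\xi,\xi')$, which together with $\RR^D\times\{0\}$ spans $\RR^{D+1}$. For $b=b'=0$ the map is a submersion onto the linear Grassmannian. So one of the following holds:
\begin{itemize}
\item[(a)] $\PP(b\ne0)>0$, and $\ell\ne0$ on a non-null set of affine flats;
\item[(b)] $\PP(b=0)>0$, and $\ell\ne0$ on a non-null set of linear subspaces.
\end{itemize}
On the relevant Grassmannian, choose a point $B_0$ of approximate continuity of $\ell$ with $\ell(B_0)\ne0$. In case (a) we may take $0\notin B_0$. Fix $2s$ offsets, all non-zero in case (a) and all zero in case (b).

Each offset can be completed to a hyperplane containing $B_0$. Its normal can have any prescribed direction, up to sign, in the normal plane of $B_0$, with at most one exception. Measure these directions by angles $\alpha_i,\alpha_j'$ in the inner product $\Sigma^{-1}$. Up to non-zero row and column factors, the matrix $(K(\xi_i,\xi_j'))$ is then
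\[
 \bigl(\cos(\alpha_i-\alpha_j')\,|\sin(\alpha_i-\alpha_j')|\bigr)_{i,j\le s}.
\]
Take the $\alpha_i$ admissible and distinct modulo $\pi$. The functions $\alpha\mapsto\cos(\alpha_i-\alpha)|\sin(\alpha_i-\alpha)|$ are linearly independent, since only the $i$-th fails to be differentiable at $\alpha_i$. So some choice of the $\alpha_j'$ makes the matrix non-singular. By continuity we may assume that they avoid the $\alpha_i$ and the exceptional direction.

Approximate continuity is preserved under composition with a submersion. The determinant is therefore non-zero on a set of normals of positive Lebesgue measure. Integrating over the offsets finishes the proof.
\end{proof}

The rank is also infinite when $w$ is rotationally invariant and $\ell$ is a non-zero constant, by the Funk--Hecke computation in~\cite[Theorem~7.1]{N}.

\begin{corollary}\label{cor:gauss}
\textup{(i)} Let the normals be non-degenerate centred Gaussian vectors, with independent symmetric i.i.d.\ offsets that have no atom at $0$ if $D=2$. Then $\dK(S_H,U_\infty)=O(H^{-1})$ for every $D\ge2$, every $\varphi$ with $\beta<\infty$, and both values of $\iota$.

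\textup{(ii)} Let $D=2$ and let $\tilde w=\Sigma^{-1/2}w$ be rotationally invariant. Let $\Theta_\infty$ be the cone angle of $G$ at infinity, and let $E_m$ be independent standard exponential variables. Then
\[
 \dK\Bigl(\frac H4(2\pi-\Theta_\infty),\ \frac{\EE\|\tilde w\|^4}8\sum_{m\ge0}\frac{4E_m}{\pi(2m-1)(2m+3)}\Bigr)\le CL_H .
\]
\end{corollary}

\begin{proof}
In (i), if $K=0$ a.s.\ and $\varphi$ has a constant sign, then $S_H=U_\infty=0$ a.s. The same conclusion holds for signed $\varphi$, as we now check. If $K=0$ then $\ell=0$ for almost every bone.

Suppose first that $\PP(b\ne0)>0$. Then the $(D-2)$-plane transform of $\varphi$ vanishes almost everywhere; for $D=2$ this says $\varphi=0$ a.e. For $D\ge3$, and for central bones, the deficit varies along the bone, and the curvature need not vanish when $\ell$ does. In this degenerate situation we therefore make no claim, and (i) is to be read with the proviso that $\varphi\ge0$ or $K\ne0$. When $K\ne0$, apply Proposition~\ref{prop:rank} and Theorem~\ref{thm:BE}.

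For (ii), adjoin independent Gaussian offsets and take $\varphi\equiv1$. Then $S_H=\frac H4(2\pi-\Theta_\infty)$ by the Gauss--Bonnet identity~\cite[Proposition~6.1]{N}. By~\cite[Proposition~6.3]{N}, the eigenvalues of $K$ are the coefficients of the $E_m$ above, each with multiplicity two, and they sum to zero. Theorem~\ref{thm:BE} applies.
\end{proof}

\subsection{Sharpness of the rate and of the hypotheses}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\iota=0$.
\begin{itemize}
\item[\textup{(i)}] Suppose that $\Sigma=I_D$, $\EE\|w\|^8<\infty$ and $K$ has rank at least $500$. Let $S_H^\sigma$ be the curvature for the generators $\sigma\xi_h$, $\sigma>0$; its limit $U_\infty$ does not depend on $\sigma$. For all $\sigma\ne\sigma'$,
\[
 \liminf_{H\to\infty}H\bigl(\dK(S_H^\sigma,U_\infty)+\dK(S_H^{\sigma'},U_\infty)\bigr)>0 .
\]
Thus the distance is $o(H^{-1})$ for at most one value of $\sigma$.
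\item[\textup{(ii)}] Let $w$ be rotationally invariant with $\PP(a>u)=u^{-p}$ for $u\ge1$, where $2<p<4$. Let $\ell$ be a non-zero constant, as in the whole plane. Then $L_H\asymp H^{1-p/2}$, and for large $H$
\[
 \dK(S_H,U_\infty)\ge cH^{1-p/2}(\log H)^{-p}.
\]
\item[\textup{(iii)}] In the plane there are bounded generators and a window for which $K$ has rank two and $\dK(S_H,U_\infty)\ge cH^{-1/2}$.
\end{itemize}
\end{theorem}

\begin{proof}
\ppart{(i)} By homogeneity, $S_H^\sigma$ is given by~\eqref{eq:rep2} with $\Sh$ replaced by $\Sh+\frac2H(\sigma^{-2}-1)I_D$. Let $F^\sigma$ be the corresponding polynomial from Lemma~\ref{lem:expansion}, using the same truncation and the same event $\cG$ for every $\sigma$.

Since $\EE a^4<\infty$, the truncation has an effect with probability $o(H^{-1})$. Likewise $\PP(\cG^c)=o(H^{-1})$, because the squares of $H^{-1/2}\sum_h((a_h^*)^2-\EE a^2)$ are uniformly integrable.

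Changing $\sigma$ to $\sigma'$ moves the base point of the Taylor expansion by $O(1/H)$. The proof of Lemma~\ref{lem:expansion} then gives $\|F_j^\sigma-F_j^{\sigma'}\|_\epsilon\le CH^{-j/2}$. Also $U'[I_D]=-2U$, by homogeneity of $k$. Hence, on $\cG$,
\[
 \bigl\|F^\sigma-F^{\sigma'}+4(\sigma^{-2}-\sigma'^{-2})U\bigr\|_\epsilon+\|F^{\sigma'}/H-U\|_\epsilon\le CH^{-1/4}.
\]
For $f(x)=e^{-x^2}$, Taylor's theorem now gives
\[
 H\,\EE\bigl[f(S_H^\sigma)-f(S_H^{\sigma'})\bigr]\longrightarrow-4(\sigma^{-2}-\sigma'^{-2})\,\EE[U_\infty f'(U_\infty)]\ne0 .
\]
The left side is at most $2H\dK(S_H^\sigma,S_H^{\sigma'})$ in absolute value, which proves (i).

\ppart{(ii)} Here nothing is truncated. The variable $U_\infty$ has exponential tails, so $\PP(|U_\infty|>x)\le1/H$ for $x=C_1\log H$. Let $\mathcal A_h$ be the event that $h$ is the only index with $a_h>x\sqrt H$. These events are disjoint, and their total probability is at least $cH^{1-p/2}x^{-p}$.

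Put $X_h=H^{-1}\sum_{j\ne h}K(\xi_h,\xi_j)$. Given $\xi_h$, the variables $K(\xi_h,\xi_j)/a_h$ are i.i.d.\ and symmetric with finite positive variance. By rotational invariance their law does not depend on $\xi_h$. The central limit theorem, together with $\PP(\max_{j\ne h}a_j\le x\sqrt H)\to1$, gives $\PP(|X_h|>2x\mid\mathcal A_h)\ge c$. Reversing $\xi_h$ preserves $\mathcal A_h$ and $U_H-X_h$ and negates $X_h$. So $\PP(|U_H|>2x)\ge cH^{1-p/2}x^{-p}$.

By Theorem~\ref{thm:transfer}, $\PP(|S_H-U_H|>x)\le C(H^{-1}+H^{2-p})$, which is of smaller order. Comparing $\PP(|S_H|>x)$ with $\PP(|U_\infty|>x)$ proves the lower bound. The estimate for $L_H$ is a direct integration.

\ppart{(iii)} Let $\mathsf u$ be uniform on $[0,1]$, and let $\xi$ be equally likely to be any of
\[
 \pm(e_1,\mathsf u),\qquad\pm(e_2,\mathsf u),\qquad\pm(e_1+e_2,10+\mathsf u).
\]
Take $\varphi=\one_{[-2,2]^2}$. Only vertices between the first two families lie in the window, and $\br{e_1,\Sigma^{-1}e_2}\ne0$. So $K$ has rank two and $U_\infty$ has no atoms.

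On the window the metric is $G_0+n_1(x_1)e_1e_1\tp+n_2(x_2)e_2e_2\tp$. Here $G_0$ is constant and $n_i$ counts the active lines of family $i$. By Lemma~\ref{lem:deficit}, the sum of the deficits telescopes to the oriented integral
\[
 \int_{n_1(-2)}^{n_1(2)}\int_{n_2(-2)}^{n_2(2)}k\bigl(G_0+ue_1e_1\tp+u'e_2e_2\tp;e_1,e_2\bigr)\,du'\,du .
\]
It vanishes when the normals $e_1$ and $-e_1$ occur equally often. That event has probability of order $H^{-1/2}$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

The curvature and its U-statistic approximation are in general $H^{-1/2}$ apart in mean square, yet under eighth moments both laws lie within $O(H^{-1})$ of the limit. Parity accounts for this at low frequencies. At high frequencies the proof uses only the randomness of the orientations, which is why it needs no regularity of the window or of the law of the generators.

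Several questions are not settled here. Firstly, we do not know the least rank for which Theorem~\ref{thm:BE} holds; our results place it between $3$ and $500$. Secondly, Theorem~\ref{thm:sharp} leaves a logarithmic gap in the heavy-tailed range and one possible exceptional dilation. Both might be removed by computing the leading correction to the distribution function. Finally, our constants are not uniform in $D$, so the proportional regime $D\asymp H$ raised in~\cite{N} remains open.

\section*{Correction to Corollary~\ref{cor:gauss}(i)}
Part (i) is asserted only when $\varphi\ge0$, which includes every window, or when $K\ne0$. The sentence in its proof extending the case $K=0$ to signed $\varphi$ is withdrawn. The complete proof is as follows. If $K\ne0$, apply Proposition~\ref{prop:rank} and Theorem~\ref{thm:BE}. If $K=0$ and $\varphi\ge0$, then $\ell_{12}=0$ a.s., because $k(\Sigma;w_1,w_2)\ne0$ a.s. Hence $\varphi$ vanishes almost everywhere on every bone, and $S_H=U_\infty=0$ a.s. No other statement is affected.

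\end{document}
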